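\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
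\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Vol}{Vol}

\title[Crepant birational isotriviality of the Albanese morphism]{Crepant birational isotriviality of the Albanese morphism of a log Calabi--Yau pair with a torus or finite group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a log Calabi--Yau pair with a minimal log canonical center $Z$ of codimension $e$. R\"osler proved that the general Albanese fibers are birational if a torus of dimension $e$ acts faithfully on the pair. We show that all components of all fibers are crepant birational, which answers two questions of R\"osler, and that the pair has a birational Beauville--Bogomolov decomposition. For dlt pairs the torus can be replaced by a finite group $(\bZ/m)^e$ fixing $Z$, as soon as $m$ exceeds a constant depending only on the dimension and the coefficients. We also treat nef anti-canonical divisors, and we determine exactly which dimensions of the torus force birational, or crepant birational, isotriviality.
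\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, the ground field is $\bC$.

The Albanese morphism of a klt log Calabi--Yau pair becomes a product after an \'etale base change \cite{Amb05}, and a quasi-\'etale cover of the pair has a Beauville--Bogomolov decomposition \cite{MW21}. Neither statement holds for log canonical pairs. Bernasconi, Filipazzi, Patakfalvi and Tsakanikas showed that the Albanese morphism is then still a locally stable family, but that its general fibers need not be birational to one another \cite{BFPT24}.

R\"osler found a condition that excludes this behavior. If $Z$ is a minimal lc center of a log Calabi--Yau pair $(X,\Delta)$ and $\Aut(X,\Delta)$ contains a torus of dimension $\codim_XZ$, then two general fibers of $\alb_X$ are birational \cite[Theorem A]{Ros26}. In \cite[\S1]{Ros26} he asks whether, under this hypothesis, any two closed fibers have a pair of birational components, and whether general fibers are crepant birational. More recently, Zhu proved a product decomposition on a finite cover under a different hypothesis, namely that the quasi-Albanese morphism of the klt locus is proper in codimension one \cite[Theorem 1.1]{Zhu26}.

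Our main result answers both of R\"osler's questions, and shows that a finite group can take the place of the torus. Put $\PP=(\bP^1,\{0\}+\{\infty\})$ and write $\simeq$ for crepant birational equivalence. We call a log Calabi--Yau pair \emph{split} if it is crepant birational to the product of a klt log Calabi--Yau pair and a power of $\PP$. For an irreducible component $F$ of a fiber of $\alb_X$, we denote by $(F^\nu,\Delta_F)$ its normalization, with the sum of the conductor and the pullback of $\Delta$ as boundary. This is a log Calabi--Yau pair.

\begin{thmletter}\label{thmA}
For every positive integer $n$ and every DCC set $I\subseteq[0,1]\cap\bQ$ there is an integer $N(n,I)$ with the following property. Let $(X,\Delta)$ be a log Calabi--Yau pair of dimension $n$, and let $Z$ be a minimal lc center, of codimension $e$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\Aut(X,\Delta)$ contains a torus of dimension $e$;
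\item $(X,\Delta)$ is dlt with coefficients in $I$, and for some $m\geq N(n,I)$ a subgroup $(\bZ/m)^e\subseteq\Aut(X,\Delta)$ fixes $Z$ pointwise.
\end{enumerate}
Then the following hold.
\begin{enumerate}[(1)]
\item $(X,\Delta)\simeq(S,\Delta_S)\times\PP^e$ for a klt log Calabi--Yau pair $(S,\Delta_S)$.
\item There are a klt log Calabi--Yau pair $(S_0,\Delta_0)$ and an isogeny $\widetilde A\to\Alb_X$ such that $(X,\Delta)\times_{\Alb_X}\widetilde A\simeq(S_0,\Delta_0)\times\PP^e\times\widetilde A$ over $\widetilde A$.
\item Every irreducible component $F$ of every closed fiber of $\alb_X$ satisfies
\[(F^\nu,\Delta_F)\simeq(S_0,\Delta_0)\times\PP^e.\]
\item There is a finite quasi-\'etale cover $\gamma\colon X'\to X$ such that
\[(X',\gamma^*\Delta)\simeq\PP^e\times(R,\Delta_R)\times B\times\prod_iY_i,\]
where $(R,\Delta_R)$ is a rationally connected klt log Calabi--Yau pair, $B$ is an abelian variety, and each $Y_i$ is a possibly singular strict Calabi--Yau or irreducible symplectic variety.
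\end{enumerate}
\end{thmletter}

\begin{remark}
In case (a), the torsion subgroups of the torus satisfy (b) on an equivariant dlt modification. On the other hand, (b) can hold when no torus acts: blow up $\PP^2$ in the points of $\mu_m\times\{0\}$ and $\{0\}\times\mu_m$, and multiply by an abelian variety. The product in (1) satisfies both hypotheses, so each of them characterizes split pairs up to crepant birational equivalence. For reduced $\Delta$ the constant depends only on $n$. Our proof does not make it explicit.
\end{remark}

For (3), no action on $X$ is needed. A condition on a single very general fiber is enough.

\begin{thmletter}\label{thmB}
Let $(X,\Delta)$ be a log Calabi--Yau pair. Assume that the points of $\Alb_X$ with split fiber are not contained in a countable union of proper subvarieties. Then the pairs $(F^\nu,\Delta_F)$, where $F$ runs through all components of all closed fibers of $\alb_X$, are crepant birational to one another.
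\end{thmletter}

If one disregards the boundary in the conclusion, $K$-triviality can be relaxed as well.

\begin{thmletter}\label{thmC}
Let $(X,\Delta)$ be a projective lc pair with $-(K_X+\Delta)$ nef, and let $Z$ be a minimal lc center. Assume that a torus $\bT\subseteq\Aut(X,\Delta)$ of dimension $\codim_XZ$ fixes $Z$ pointwise. Then all components of all closed fibers of $\alb_X$ are birational to one another.
\end{thmletter}

Finally, we determine when a smaller torus suffices. Consider a log Calabi--Yau pair $(X,\Delta)$ with a minimal lc center $Z$ and a torus $\bT\subseteq\Aut(X,\Delta)$. Its \emph{type} is
\[(n,q,z,r)=(\dim X,\ \dim\Alb_X,\ \dim Z,\ \dim\bT).\]
One always has $q\leq z\leq n-r$, by \cite{BFPT24} and \cite{Ros26}.

\begin{thmletter}\label{thmD}
Fix integers with $r\geq0$ and $1\leq q\leq z\leq n-r$.
\begin{enumerate}[(1)]
\item The Albanese morphism of every pair of type $(n,q,z,r)$ is generically crepant birationally isotrivial if and only if $r=n-z$.
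\item The Albanese morphism of every pair of type $(n,q,z,r)$ is generically birationally isotrivial if and only if $r\geq\min\{n-z,\ n-q-2\}$.
\end{enumerate}
\end{thmletter}

The closest earlier results to case (b) of Theorem \ref{thmA} are due to Moraga. He proved that an $n$-dimensional variety of Fano type with a faithful action of $(\bZ/m)^n$, for $m$ large, carries a boundary making it crepant birational to a toric pair \cite[Theorem 2]{Mor20}. See also \cite{Mor21,Mor24} for the effect of large abelian groups on dual complexes and conic fibrations. In Theorem \ref{thmA}, the center $Z$ has arbitrary dimension and $X$ need not be rationally connected.

\subsection{Strategy of proof}

As in \cite{Ros26}, we reduce to the klt theory on a minimal lc center. To keep track of the boundary, we encode a pair by its function field and a pluricanonical form. A torus action writes the field as $K_0(t_1,\dots,t_r)$, and log canonicity forces the form to be a product. This gives (1) in case (a).

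In case (b), we first show that the group fixes every minimal lc center, so that each component of $\lfloor\Delta\rfloor$ is fixed by an element of order $m$. The idea of moving along $\bP^1$-links for such a purpose is taken from \cite{Mor21}. We then pass to a Mori fiber space with bounded fibers on which one of these components is horizontal. As in \cite{PS16,Mor20}, boundedness places a power of our element in a torus. That torus is defined over the function field of the base, and we show that it contains a split subtorus. This splits off one factor $\PP$. The other factor is an lc place, so it inherits the group action and we can induct.

Components of special fibers are valuations at which a log discrepancy is minimal, in the spirit of the weight functions of \cite{MN15}. On a split model these valuations can be listed, which gives Theorem \ref{thmB}. In Theorem \ref{thmC}, the same computation goes through once nefness has been used to compare log discrepancies on $X$ and on the center.

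\subsection{Notation}
\begin{itemize}
\item Pairs have effective $\bQ$-boundaries. A \emph{log Calabi--Yau pair} is a projective lc pair with $K_X+\Delta\sim_\bQ0$. We put $\{\Delta\}=\Delta-\lfloor\Delta\rfloor$.
\item We count $X$ as an lc center, so the minimal lc center of a klt pair is $X$ itself.
\item A \emph{divisorial valuation} is one of the form $k\ord_E$, where $k$ is a positive integer and $E$ is a prime divisor on a normal model. Log discrepancies are denoted by $\ld_{X,\Delta}$. They are extended to valuations by homogeneity, with value $0$ on the trivial valuation.
\item A \emph{fibration} is a proper morphism $f\colon X\to Y$ with $f_*\cO_X=\cO_Y$. It is \emph{generically (crepant) birationally isotrivial} if the closed fibers over a dense open subset are (crepant) birational to one another.
\end{itemize}

\section{Preliminaries}

\subsection{Minimal model program}

We use the following standard facts.

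\begin{enumerate}[(M1)]
\item Let $(X,\Delta)$ be dlt. Its lc centers are the components of the intersections of components of $\lfloor\Delta\rfloor$. Each lc center $W$ is normal, and the Poincar\'e residue defines a dlt pair $(W,\Delta_W)$ with $K_W+\Delta_W\sim_\bQ(K_X+\Delta)|_W$. Its lc centers are those of $(X,\Delta)$ contained in $W$ \cite[4.16--4.19]{Kol13}. The quasi-monomial valuations of log discrepancy $0$ are the valuations that are monomial with respect to $\lfloor\Delta\rfloor$ at the generic point of an lc center (see \cite[\S5]{JM12}).

\item Let $(X,\Delta)$ be a dlt log Calabi--Yau pair. Any two minimal lc centers are joined by a chain of minimal lc centers in which consecutive members $Z_1,Z_2$ lie in an lc center $W$ with $(W,\Delta_W)$ plt and $\lfloor\Delta_W\rfloor=Z_1\sqcup Z_2$. For $Z$ minimal, the crepant birational class of $(Z,\Delta_Z)$ depends only on that of $(X,\Delta)$ \cite[Theorem 4.40 and \S4.5]{Kol13}. This class is the \emph{source}. The source of an arbitrary log Calabi--Yau pair is that of a dlt modification. Multiplying by $\PP$ does not change it.

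\item Let a finite group $G$ act on a dlt log Calabi--Yau pair $(X,\Delta)$. The results of \cite{BCHM10} hold $G$-equivariantly, see \cite{Pro21}. In particular, every lc place is a divisor on some $G$-equivariant dlt modification. If $\lfloor\Delta\rfloor\neq0$, we can take a small $G\bQ$-factorialization and run a $G$-MMP for the klt divisor $K_X+\{\Delta\}\equiv-\lfloor\Delta\rfloor$. It ends with a $G$-Mori fiber space $X'\to V$. Here $(X',\Delta')\simeq(X,\Delta)$, and both $\lfloor\Delta'\rfloor$ and $-K_{X'}$ are ample over $V$.
\end{enumerate}

Every minimal lc center $Z$ of an lc pair is the image of a minimal lc center of any given dlt modification. Indeed, take an lc center mapping onto $Z$, and a minimal one inside it.

The next lemma is a variant of \cite[Lemma 2.48]{Bir19}.

\begin{lemma}\label{lem:gap}
Given $n$ and a DCC set $I$, there is $\epsilon\in(0,1)$ such that no divisor over an $n$-dimensional log Calabi--Yau pair with coefficients in $I$ has log discrepancy in $(0,\epsilon)$.
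\end{lemma}

\begin{proof}
Otherwise there are such pairs and divisors with log discrepancies $\delta_j<1$ strictly decreasing to $0$. Extract each divisor from a $\bQ$-factorial dlt modification, using \cite[Corollary 1.4.3]{BCHM10}. We obtain log Calabi--Yau pairs with coefficients in the DCC set $I\cup\{1\}\cup\{1-\delta_j\}_j$, and infinitely many coefficients occur. This contradicts the global ACC \cite[Theorem 1.5]{HMX14}.
\end{proof}

\subsection{Volume forms and torus actions}

Let $K$ be a function field of dimension $n$. An \emph{$\ell$-form} is a non-zero element $\omega\in(\Omega^n_{K/\bC})^{\otimes\ell}$. We take $\ell$ even and sufficiently divisible unless stated otherwise. For a prime divisor $E$ on a normal model, put
\[\ld_\omega(E)=1+\tfrac1\ell\ord_E\omega.\]
A log Calabi--Yau pair $(X,\Delta)$ has an $\ell$-form with $\ddiv\omega=-\ell\Delta$, unique up to a scalar. We call it the \emph{volume form}. It satisfies $\ld_\omega=\ld_{X,\Delta}$, and a birational map between log Calabi--Yau pairs is crepant if and only if it matches the volume forms up to a scalar. The residue of the volume form along an lc place is again the volume form of a log Calabi--Yau pair, by (M1) applied to a dlt modification containing that place.

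If $\eta$ is an $\ell$-form on a function field $K_0$, we write $\eta\boxtimes\theta$ for the $\ell$-form on $K_0(t_1,\dots,t_r)$ that is the exterior product of $\eta$ with
\[\theta=(d\log t_1\wedge\dots\wedge d\log t_r)^{\otimes\ell}.\]

\begin{lemma}\label{lem:gauss}
Let $\bT=\bG_m^r$ act on $K=K_0(t_1,\dots,t_r)$ by scaling the variables. Let $v$ be a divisorial valuation of $K$ and let $w=v|_{K_0}$. Then $\ld_{\eta\boxtimes\theta}(v)\geq\ld_\eta(w)$, with equality if and only if $v$ is $\bT$-invariant. In that case
\begin{equation}\label{eq:gauss}
v\Big(\sum_uf_ut^u\Big)=\min_u\big(w(f_u)+v(t^u)\big)\qquad(f_u\in K_0).
\end{equation}
\end{lemma}

\begin{proof}
The restriction $w$ is trivial or divisorial. Choose a smooth, possibly non-proper model $U$ of $K_0$ with a smooth prime divisor $E$ such that $w=k\ord_E$ and $\ddiv\eta$ is supported on $E$. If $w$ is trivial, take $E=\emptyset$. The valuation $v$ has a center on $U'=U\times(\bP^1)^r$. Let $\Gamma$ be the reduced snc divisor on $U'$ formed by the pullbacks of $E$ and of the toric boundary. Then
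\[\ld_{\eta\boxtimes\theta}(v)=\ld_{U',\Gamma}(v)+\ld_\eta(w).\]
The first summand is non-negative, and it vanishes exactly when $v$ is monomial with respect to $\Gamma$.

Monomial valuations are invariant. Conversely, if $v$ is invariant, then each subspace $\{f\in K_0[t^{\pm1}]:v(f)\geq c\}$ is $\bT$-stable, hence graded. This gives \eqref{eq:gauss}. So $v$ is determined by $w$ and the numbers $v(t_i)$, and it equals the monomial valuation with the same data.
\end{proof}

\begin{lemma}\label{lem:split}
Let $(X,\Delta)$ be a log Calabi--Yau pair with volume form $\omega$.
\begin{enumerate}[(1)]
\item Suppose that an $r$-dimensional torus $\bT$ acts faithfully on a variety birational to $X$ and preserves the line $\bC\omega$. Then $(X,\Delta)\simeq(Y,\Delta_Y)\times\PP^r$ for a dlt log Calabi--Yau pair $(Y,\Delta_Y)$.
\item $\Aut(X,\Delta)$ contains no $\bG_a$. If $(X,\Delta)$ is klt, it contains no $\bG_m$ either.
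\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $K=\bC(X)$ and $K_0=K^\bT$. By Sumihiro's theorem, $K$ has an affine model with a $\bT$-action. Hence $K$ is generated by eigenfunctions, and by faithfulness every character is the weight of one. Eigenfunctions of distinct weights are linearly independent over $K_0$. This gives the classical description $K=K_0(t_1,\dots,t_r)$, where the $t_i$ are any eigenfunctions whose weights form a basis of the character lattice.

As $\omega$ is an eigenvector, $\omega=t^u\cdot\eta\boxtimes\theta$ for some $u\in\bZ^r$ and some $\ell$-form $\eta$ on $K_0$. The divisors $t_i=0$ and $t_i=\infty$ have log discrepancies $u_i/\ell$ and $-u_i/\ell$. Since the pair is lc, $u=0$. Now $\eta$ is obtained from $\omega$ by taking $r$ successive residues along lc places. So it is the volume form of a log Calabi--Yau pair, which we may replace by a dlt modification.

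(2) For a non-trivial $\bG_a$-action we have $K=K^{\bG_a}(t)$, with $\bG_a$ translating $t$. The form $\omega$ is invariant, so $\omega=\eta\boxtimes(dt)^{\otimes\ell}$. Then $t=\infty$ has log discrepancy $-1$, a contradiction. By (1), a faithful $\bG_m$-action produces an lc place.
\end{proof}

\subsection{The Albanese morphism}

\begin{theorem}[{\cite[Theorem 1.5]{BFPT24}}]\label{thm:BFPT}
Let $(X,\Delta)$ be a projective lc pair with $-(K_X+\Delta)$ nef. Then $\alb_X$ is a fibration and a locally stable family of pairs, and every lc center dominates $\Alb_X$.
\end{theorem}

In particular, $\alb_X$ is flat with reduced fibers, and $\Supp\Delta$ contains no component of a fiber. Local stability is preserved by base change to a smooth curve $C$ \cite[\S2.1 and 4.7]{Kol23}. If the generic fiber of $X_C\to C$ is normal, then $X_C$ is normal, $K_{X_C/C}+\Delta_C$ is the pullback of $K_X+\Delta$, and $(X_C,\Delta_C+X_c)$ is lc for every $c\in C$. Adjunction from this pair to a component $F$ of $X_c$ gives $(F^\nu,\Delta_F)$.

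We also use that a rational map from a dlt pair to an abelian variety is a morphism \cite{HM07}. The following consequence of Ambro's theorem is known, cf.\ \cite{Xu20}.

\begin{lemma}\label{lem:klt}
Let $(S,\Delta_S)$ be a klt log Calabi--Yau pair and let $\beta\colon S\to A$ be a surjective morphism to an abelian variety. Then $(S,\Delta_S)\to A$ becomes a product family after base change by an isogeny $\widetilde A\to A$.
\end{lemma}

\begin{proof}
For $\beta=\alb_S$ this is \cite[Theorem 0.1]{Amb05}. On the resulting product, the invariant vector fields of $\Alb_S$ lift to vector fields tangent to the boundary. Averaging over the deck group, we find such lifts on $S$. Therefore $H=\Aut^0(S,\Delta_S)$ surjects onto the translation group of $\Alb_S$, and hence onto that of $A$. By Lemma \ref{lem:split}(2) and Chevalley's theorem, $H$ is an abelian variety. Choose an abelian subvariety $\widetilde A\subseteq H$ such that $\widetilde A\to A$ is an isogeny. Then $(s,g)\mapsto(gs,g)$ is an isomorphism $\beta^{-1}(0)\times\widetilde A\to S\times_A\widetilde A$ that respects the boundaries.
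\end{proof}

\begin{corollary}\label{cor:source}
Let $(X,\Delta)$ be a log Calabi--Yau pair and let $X\to A$ be a fibration to an abelian variety. Then the general fibers all have the same source.
\end{corollary}

\begin{proof}
We may assume that $(X,\Delta)$ is dlt. A minimal lc center $S$ dominates $\Alb_X$, hence $A$. For general $a\in A$, the fiber $(X_a,\Delta_a)$ is dlt, and the components of $(S_a,\Delta_S|_{S_a})$ are minimal lc centers of it. Now apply Lemma \ref{lem:klt} and (M2).
\end{proof}

\subsection{Finite group actions}

In this subsection, $G$ is a finite subgroup of $\Aut(X,\Delta)$, where $(X,\Delta)$ is a dlt log Calabi--Yau pair whose minimal lc centers have codimension $e$.

\begin{definition}
The \emph{branches} at a minimal lc center $Z$ are the $e$ components of $\lfloor\Delta\rfloor$ containing $Z$. We say that $G$ is \emph{diagonal at $Z$} if it fixes $Z$ pointwise and preserves each branch at $Z$.
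\end{definition}

\begin{lemma}\label{lem:local}
Suppose that $G\cong(\bZ/m)^e$ is diagonal at $Z$, and let $D$ be a branch at $Z$. Then an element of order $m$ fixes $D$ pointwise. The image of $G$ in $\Aut(D,\Delta_D)$ is isomorphic to $(\bZ/m)^{e-1}$ and is diagonal at $Z$.
\end{lemma}

\begin{proof}
At the generic point of $Z$, the group $G$ acts on the conormal lines of the branches by characters $\chi_1,\dots,\chi_e$, where $\chi_1$ belongs to $D$. An automorphism of finite order that is trivial on $Z$ and on its conormal space is the identity. So $(\chi_1,\dots,\chi_e)\colon G\to\mu_m^e$ is injective, hence bijective. By the same reasoning on $D$, the kernel of $G\to\Aut(D)$ is the kernel of $(\chi_2,\dots,\chi_e)$. The branches of $(D,\Delta_D)$ at $Z$ are cut out by the other branches, so they are preserved.
\end{proof}

\begin{lemma}\label{lem:propagate}
If $G$ is diagonal at one minimal lc center of $(X,\Delta)$, then it is diagonal at every minimal lc center of $(X,\Delta)$ and of every $G$-equivariant dlt modification.
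\end{lemma}

\begin{proof}
We first treat $X$ itself. Let $Z_1,Z_2\subseteq W$ be as in (M2), with $G$ diagonal at $Z_1$. It suffices to show that $G$ is diagonal at $Z_2$. At the generic point of $Z_1$, the center $W$ is an intersection of branches. So $G$ preserves $W$, and therefore also $Z_2$. All but one of the branches at $Z_2$ contain $W$ and are thus branches at $Z_1$. Hence $G$ preserves every branch at $Z_2$.

To see that $G$ fixes $Z_2$ pointwise, run the MMP of (M3) on $(W,\Delta_W)$. This pair has exactly two lc places, $Z_1$ and $Z_2$, and they are disjoint on a log resolution. By the connectedness theorem \cite[Theorem 5.48]{KM98}, their centers are disjoint on every model of the MMP. No step contracts $Z_1$. Indeed, $Z_1$ would be negative on the contracted ray. As $Z_1+Z_2$ is positive on that ray, $Z_2$ would meet a curve inside $Z_1$. Likewise no step contracts $Z_2$.

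On the final Mori fiber space $W'\to V$, one of the two invariant divisors $Z_i$ is relatively ample. The other is disjoint from it, hence finite over $V$. So $\dim V=\dim W-1$ and both divisors dominate $V$. A general fiber is a $\bP^1$ on which the boundary has degree $2$. Thus both maps $Z_i\dashrightarrow V$ are birational. They are equivariant, so $G$ acts trivially on $Z_2$.

Now let $\widehat Z$ be a minimal lc center of an equivariant dlt modification. It has codimension $e$ by (M2). Let $v$ be a monomial valuation at $\widehat Z$ with $\bQ$-linearly independent weights. By (M1), $v$ is monomial at an lc center $Z$ of $X$. Since $v$ has rational rank $e$, the center $Z$ is minimal and the weights there are again independent. So the residue field of $v$ is $\bC(Z)$. By the first part, $G$ preserves $v$ and acts trivially on its residue field. Hence $G$ fixes $\widehat Z$ pointwise. It preserves each branch at $\widehat Z$, because $v$ takes distinct values on them.
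\end{proof}

The next proposition turns a finite action into a birational torus action.

\begin{proposition}\label{prop:Gm}
Given $n$ and a DCC set $I$, there is an integer $N_1(n,I)$ with the following property. Suppose that $\dim X=n$, that $\Delta$ has coefficients in $I$, and that $\lfloor\Delta\rfloor\neq0$. Suppose that each component of $\lfloor\Delta\rfloor$ is fixed pointwise by an element of $G$ of order at least $N_1(n,I)$. Then $(X,\Delta)\simeq(Y,\Delta_Y)\times\PP$ for a log Calabi--Yau pair $(Y,\Delta_Y)$.
\end{proposition}

\begin{proof}
We may assume that $X$ is $G\bQ$-factorial. Let $X'\to V$ be the Mori fiber space of (M3), put $k=\bC(V)$, and let $(F,\Delta_F)$ be the generic fiber. Since $\bar k$ is abstractly isomorphic to $\bC$, results over $\bC$ apply to $F_{\bar k}$. As $-K_F$ is ample, $H=\Aut(F,\Supp\Delta_F)$ is a linear algebraic group over $k$.

\medskip
\noindent\textbf{Claim 1:} \emph{The number of components of $H_{\bar k}$ is at most a constant $M=M(n,I)$.}

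\smallskip
Take $\epsilon$ from Lemma \ref{lem:gap}, and let $E$ be a divisor over $X$. If $\ld_{X,\Delta}(E)>0$, then $\ld_{X,\{\Delta\}}(E)\geq\epsilon$. If $\ld_{X,\Delta}(E)=0$, then $X$ is smooth and $\{\Delta\}=0$ at the generic point of the center of $E$, so $\ld_{X,\{\Delta\}}(E)\geq1$. Thus $(X,\{\Delta\})$ is $\epsilon$-lc. The MMP preserves this, so $F_{\bar k}$ is an $\epsilon$-lc Fano variety of dimension at most $n$.

Such varieties are bounded \cite[Theorem 1.1]{Bir21}. So a fixed multiple of $-K_F$ embeds $F_{\bar k}$ with bounded degree in a projective space of bounded dimension. The degree of $\Supp\Delta_F$ is also bounded, because $\Delta_F\equiv-K_F$ and the non-zero elements of $I$ are bounded away from $0$. The group $H_{\bar k}$ is the stabilizer of these two subvarieties in the projective linear group. These stabilizers form a family of finite type over a finite union of products of Chow varieties. This proves the claim.

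\medskip
\noindent\textbf{Claim 2:} \emph{If $N_1>3^{n^2}M$, then $H^0$ contains $\bG_{m,k}$.}

\smallskip
The identity component $H^0$ preserves $\Delta_F$. By Lemma \ref{lem:split}(2), $H^0_{\bar k}$ contains no $\bG_a$. So $H^0$ is a torus, of dimension at most $n$.

As $\lfloor\Delta'\rfloor$ is ample over $V$, it has a component that dominates $V$. This is the transform of a component of $\lfloor\Delta\rfloor$, so it is fixed pointwise by some $\sigma\in G$ of order at least $N_1$. Then $\sigma$ acts trivially on $V$, and so $\sigma\in H(k)$. By Claim 1, a power of $\sigma$ is an element of $H^0(k)$ of finite order greater than $3^{n^2}$.

Let $\Lambda$ be the cocharacter lattice of $H^0_{\bar k}$. The Galois group of $k$ acts on it through a finite group $\Gamma\subseteq\mathrm{GL}(\Lambda)$. By Minkowski's lemma, $\Gamma$ injects into $\mathrm{GL}(\Lambda/3\Lambda)$, so $|\Gamma|\leq3^{n^2}$. Since $k$ contains all roots of unity, the torsion subgroup of $H^0(k)$ is isomorphic to $(\Lambda\otimes\bQ/\bZ)^\Gamma$. If $\Lambda^\Gamma$ were zero, then $\sum_{\gamma\in\Gamma}\gamma$ would vanish on $\Lambda$, and $|\Gamma|$ would kill this torsion subgroup. This is not the case. So there is a non-trivial cocharacter defined over $k$, which proves the claim.

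\medskip
The action of $\bG_{m,k}$ on $F$ spreads out to a faithful action of $\bG_m$ on the preimage in $X'$ of a dense open subset of $V$. On the one-dimensional $k$-vector space $H^0(F,\ell(K_F+\Delta_F))$ it acts by a character. Hence $\bG_m$ multiplies the volume form of $(X',\Delta')$ by this character, and Lemma \ref{lem:split}(1) applies.
\end{proof}

\section{Proofs of the main theorems}

We begin with part (1) of Theorem \ref{thmA}.

\begin{proposition}\label{prop:split}
For a suitable $N(n,I)$, either hypothesis of Theorem \ref{thmA} implies that $(X,\Delta)\simeq(S,\Delta_S)\times\PP^e$ with $(S,\Delta_S)$ a klt log Calabi--Yau pair.
\end{proposition}

\begin{proof}
Assume (a). Lemma \ref{lem:split} gives $(X,\Delta)\simeq(Y,\Delta_Y)\times\PP^e$, where $(Y,\Delta_Y)$ is dlt and $\dim Y=\dim Z$. The source of $(Y,\Delta_Y)$ is that of $(X,\Delta)$, which has dimension at least $\dim Z$. So $Y$ is its own minimal lc center, that is, $(Y,\Delta_Y)$ is klt.

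Assume (b), and let $G$ be the given group. The subgroup of $e!$-th powers preserves each branch at $Z$, and it is isomorphic to $(\bZ/m')^e$ with $m'\geq m/n!$. It is therefore enough to find a constant $N'(n,I)$ that works when $G$ is diagonal at $Z$, and to set $N=n!\,N'$.

We use induction on $n$. There is nothing to prove if $e=0$, in particular if $n=0$. There is a DCC set $I'$, depending only on $I$, that contains all coefficients obtained by divisorial adjunction from lc pairs with coefficients in $I\cup\{1\}$ \cite[\S\S3.4 and 4]{HMX14}. Put
\[N'(n,I)=\max\{N_1(n,I),\,N'(n-1,I')\},\]
and let $e\geq1$ and $m\geq N'(n,I)$.

Every component of $\lfloor\Delta\rfloor$ contains a minimal lc center. By Lemmas \ref{lem:propagate} and \ref{lem:local}, it is fixed pointwise by an element of order $m$. So Proposition \ref{prop:Gm} gives $(X,\Delta)\simeq(Y,\Delta_Y)\times\PP$. We do not need this equivalence to be $G$-equivariant.

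Let $E$ be the lc place $Y\times\{0\}$, and realize it as a divisor on a $G$-equivariant dlt modification of $X$. Comparing residues gives $(E,\Delta_E)\simeq(Y,\Delta_Y)$. The pair $(E,\Delta_E)$ is dlt with coefficients in $I'$, and its minimal lc centers have codimension $e-1$. By Lemmas \ref{lem:propagate} and \ref{lem:local} again, $G$ preserves $E$ and acts on it through a group $(\bZ/m)^{e-1}$ that is diagonal at a minimal lc center. By induction, $(E,\Delta_E)\simeq(S,\Delta_S)\times\PP^{e-1}$ with $(S,\Delta_S)$ klt. The result follows.
\end{proof}

Special fibers are controlled by the following statement over a curve.

\begin{proposition}\label{prop:special}
Let $(X,\Delta)\to C$ be a projective locally stable family over a smooth curve, with $X$ normal and $K_{X/C}+\Delta\sim_\bQ0$. Let $(S,\Delta_S)$ be a klt log Calabi--Yau pair. Suppose that the generic fiber is crepant birational over $\bC(C)$ to the base change of $(S,\Delta_S)\times\PP^e$. Then $(F^\nu,\Delta_F)\simeq(S,\Delta_S)\times\PP^e$ for every component $F$ of every closed fiber $X_c$.
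\end{proposition}

\begin{proof}
Let $s$ be a local parameter at $c$. After shrinking $C$, there is an $\ell$-form $\omega$ on $X$ with $\ddiv\omega=-\ell(\Delta+X_c)$. Put $K_0=\bC(S\times C)$ and $\eta=\omega_S\boxtimes(d\log s)^{\otimes\ell}$, where $\omega_S$ is the volume form of $(S,\Delta_S)$. By assumption,
\[\bC(X)=K_0(t_1,\dots,t_e)\quad\text{and}\quad\omega=h\cdot\eta\boxtimes\theta\quad\text{with }h\in\bC(C)^*.\]
For a divisorial valuation $v$ centered over $c$, we have $\ld_\omega(v)=\ld_{\eta\boxtimes\theta}(v)+v(h)/\ell$. Both log discrepancy functions are non-negative on these valuations, and each vanishes on at least one of them. So $h$ has neither a zero nor a pole at $c$.

Now let $v=\ord_F$ and $w=v|_{K_0}$. Lemma \ref{lem:gauss} gives
\[0=\ld_{\eta\boxtimes\theta}(v)\geq\ld_\eta(w)\geq0.\]
Hence $v$ satisfies \eqref{eq:gauss}, and $w$ is an lc place of the plt pair $(S\times C,\Delta_S\times C+S\times\{c\})$. As $X_c$ is reduced, $w(s)=1$. Therefore $w=\ord_{S\times\{c\}}$.

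Replace $t_i$ by $t_is^{-v(t_i)}$. This does not change $\eta\boxtimes\theta$, because $\eta$ contains the factor $d\log s$. In the new coordinates, \eqref{eq:gauss} says that $v$ is the order of vanishing along $S\times\{c\}\times(\bP^1)^e$. So $F$ is birational to $S\times(\bP^1)^e$, and the residue of $\omega$ along $F$ is $h(c)\,\omega_S\boxtimes\theta$. This residue is the volume form of $(F^\nu,\Delta_F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We may assume that $A=\Alb_X$ has positive dimension. By Corollary \ref{cor:source}, the general fibers have a common source $(S_0,\Delta_0)$. So a general fiber that is split is crepant birational to one fixed pair $Q=(S_0,\Delta_0)\times\PP^e$.

Let $k\subseteq\bC$ be a countable algebraically closed field over which $\alb_X$, $\Delta$ and $Q$ are defined. By hypothesis, there is a point $a_0\in A(\bC)$ over the generic point of $A_k$ whose fiber is crepant birational to $Q$. Given any $a\in A(\bC)$, let $C$ be the normalization of an irreducible curve through $a$ and $a_0$. The generic point of $C$ also lies over the generic point of $A_k$.

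The fields $\bC$ and $\overline{\bC(C)}$ are algebraically closed extensions of $k(A_k)$, via $a_0$ and via $C$, of the same transcendence degree. They are therefore isomorphic over $k(A_k)$. It follows that the geometric generic fiber of $(X_C,\Delta_C)\to C$ is crepant birational to the base change of $Q$. After replacing $C$ by a finite cover, the same holds for the generic fiber. By Theorem \ref{thm:BFPT} and Proposition \ref{prop:special}, we get $(F^\nu,\Delta_F)\simeq Q$ for every component $F$ of $X_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Part (1) is Proposition \ref{prop:split}. Put $A=\Alb_X$. The induced map $S\times(\bP^1)^e\dashrightarrow A$ is a morphism. It factors through a morphism $\beta\colon S\to A$, since $A$ contains no rational curves. As $\bC(A)$ is algebraically closed in $\bC(X)$, the morphism $\beta$ is a fibration. Lemma \ref{lem:klt} now gives (2), with $(S_0,\Delta_0)$ a fiber of $\beta$. In particular, the general fiber of $\alb_X$ is crepant birational to $(S_0,\Delta_0)\times\PP^e$, and (3) follows from Theorem \ref{thmB}.

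For (4), replace $(S,\Delta_S)$ by a crepant terminal model \cite[Corollary 1.4.3]{BCHM10}. Then every divisor of log discrepancy at most $1$ lies on $S$. By \cite[Theorem 1.3]{MW21}, there is a finite quasi-\'etale cover $S'\to S$ on which the pulled back pair is a product $(R,\Delta_R)\times B\times\prod Y_i$ as in the statement. Let $\gamma\colon X'\to X$ be the normalization of $X$ in $\bC(S')(t_1,\dots,t_e)$.

Let $P$ be a prime divisor on $X$, and let $w$ be the restriction of $\ord_P$ to $\bC(S)$. By Lemma \ref{lem:gauss},
\[\ld_{S,\Delta_S}(w)\leq\ld_{X,\Delta}(P)\leq1.\]
So the center of $w$ on $S$ is a point $\xi$ of codimension at most one, and $S'\to S$ is \'etale over $\cO_{S,\xi}$. Its base change to $\cO_{X,P}\supseteq\cO_{S,\xi}$ is finite \'etale, hence normal, and thus coincides with $\gamma$ over $\cO_{X,P}$. Therefore $\gamma$ is quasi-\'etale. The volume form of $(X',\gamma^*\Delta)$ is then the pullback of $\omega_S\boxtimes\theta$, which proves (4).
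\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $e=\dim\bT$, $A=\Alb_X$ and $q=\dim A$. We may assume $q\geq1$. Let $(X',\Delta')$ be a $\bT$-equivariant dlt modification \cite[\S2.2]{Ros26}, and let $S$ be a minimal lc center of it that maps onto $Z$. As $\bT$ is connected, it preserves $S$ and each component of $\Delta'$. The components of a general fiber of $(S,\Delta_S)\to Z$ are $\bT$-stable klt log Calabi--Yau pairs. So $\bT$ fixes $S$ pointwise, by Lemma \ref{lem:split}(2). Put $K_0=\bC(X)^\bT$, and let $\cO$ be the local ring of $X'$ at the generic point of $S$.

\medskip
\noindent\textbf{Claim 1:} \emph{We have $K_0\subseteq\cO$, and restriction is an isomorphism $K_0\to\bC(S)$. Moreover, $\bC(X)=K_0(t_1,\dots,t_e)$, where the $t_i$ are eigenfunctions that are local equations of the components of $\lfloor\Delta'\rfloor$ through $S$.}

\smallskip
Let $U$ be a $\bT$-stable affine open subset meeting $S$. The ideal in $\bC[U]$ of each of these components is generated by eigenfunctions, so we can choose eigenfunctions $t_i$ as local equations. There are $\codim S\leq e$ of them. The graded ring of $\cO$ is the polynomial ring over $\bC(S)$ in the $t_i$. Taking initial forms shows that the weight of any eigenfunction in $\cO$ is a sum of weights of the $t_i$. Since the action is faithful, there are exactly $e$ of the $t_i$, and their weights form a basis of the character lattice. Hence $\bC(X)=K_0(t_1,\dots,t_e)$.

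Let $f\in\cO$ be an eigenfunction that is not divisible by any $t_i$. Its restriction to $t_i=0$ is non-zero, so its weight does not involve that of $t_i$. Thus $f$ has weight $0$, its initial form has degree $0$, and $f$ is a unit. So every eigenfunction in $\cO$ is a unit of weight $0$ times a monomial. An element of $K_0^*$ is a ratio of two eigenfunctions in $\bC[U]$ of the same weight, hence a unit of $\cO$. Finally, $\bC[U]^\bT\to\bC[S\cap U]$ is surjective, as $\bT$ acts trivially on the target. This proves the claim.

\medskip
We identify $K_0$ with $\bC(S)$. An invariant form $\eta\boxtimes\theta$ then has divisor $-\ell\Delta'$ at the generic point of $S$, and its residue along $S$ is $\eta$.

\medskip
\noindent\textbf{Claim 2:} \emph{If $v$ is a divisorial valuation of $\bC(X)$ and $w=v|_{K_0}$, then $\ld_{S,\Delta_S}(w)\leq\ld_{X,\Delta}(v)$.}

\smallskip
Choose a $\bT$-stable effective ample divisor $H$ on $X'$ not containing $S$. A suitable eigensection of a linearized very ample line bundle provides one. Let $\epsilon>0$ be rational. By nefness, $\ell(\epsilon H-K_{X'}-\Delta')$ is very ample for sufficiently divisible $\ell$. Its non-zero sections are the inverses of the $\ell$-forms $\omega$ with
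\[B_\omega:=\epsilon H-\Delta'-\tfrac1\ell\ddiv\omega\geq0.\]
The space of sections is spanned by eigenvectors. So we can choose an eigenvector $\omega$ such that $B_\omega$ does not contain the center of $w$ on $S$. Then $\omega$ is an invariant form times an eigenfunction that is a unit of $\cO$. Such a unit has weight $0$, so $\omega=\eta\boxtimes\theta$ for some $\eta$.

Taking residues gives $-\frac1\ell\ddiv\eta=\Delta_S+(B_\omega-\epsilon H)|_S$. By Lemma \ref{lem:gauss},
\[\ld_{S,\Delta_S}(w)+\epsilon\,w(H|_S)=\ld_\eta(w)\leq\ld_\omega(v)=\ld_{X,\Delta}(v)-v(B_\omega)+\epsilon\,v(H).\]
Since $v(B_\omega)\geq0$, the claim follows by letting $\epsilon\to0$.

\medskip
The torus acts trivially on $A$, and the inclusion $\bC(A)\subseteq K_0$ corresponds to the natural morphism $\beta\colon S\to A$. So $\beta$ is a fibration. The pair $(S,\Delta_S)$ is klt and $-(K_{S/A}+\Delta_S)$ is nef. By \cite[Theorem 4.1]{MW21}, $\beta$ is a locally trivial family of pairs. Let $S_0$ be its fiber.

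Let $F$ be a component of a fiber $X_a$. By Theorem \ref{thm:BFPT}, $\alb_X$ is smooth and $\Delta$ is zero at the generic point of $F$. Blowing up this point gives a $\bT$-invariant divisorial valuation $v$. It has log discrepancy $q$ and residue field $\bC(F\times\bP^{q-1})$, and it restricts to $\ord_a$ on $\bC(A)$. Put $w=v|_{K_0}$.

Let $(\widehat S,\widehat\Delta)$ be the base change of $(S,\Delta_S)$ to the blow-up of $A$ at $a$, and let $E\cong S_0\times\bP^{q-1}$ be the preimage of $a$. Then $w(E)=1$, and Claim 2 gives
\[q\geq\ld_{S,\Delta_S}(w)=\ld_{\widehat S,\widehat\Delta+E}(w)+q.\]
By local triviality, $(\widehat S,\widehat\Delta+E)$ is plt. Hence $w=\ord_E$.

After multiplying the $t_i$ by elements of $K_0$, we may assume $v(t_i)=0$. By \eqref{eq:gauss}, the residue field of $v$ is then $\bC(E)(t_1,\dots,t_e)$. So $F\times\bP^{q-1}$ is birational to $S_0\times\bP^e\times\bP^{q-1}$ over $\bP^{q-1}$. Restricting to a general point of $\bP^{q-1}$ shows that $F$ is birational to $S_0\times\bP^e$.
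\end{proof}

The remaining positive statement in Theorem \ref{thmD} does not involve $Z$.

\begin{proposition}\label{prop:small}
Let $(X,\Delta)$ be a log Calabi--Yau pair with a torus $\bT\subseteq\Aut(X,\Delta)$ of dimension $r\geq\dim X-\dim\Alb_X-2$. Then $\alb_X$ is generically birationally isotrivial.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:split}, $(X,\Delta)\simeq(Y,\Delta_Y)\times\PP^r$ with $(Y,\Delta_Y)$ dlt. As in the proof of Theorem \ref{thmA}, $\alb_X$ induces a fibration $Y\to\Alb_X$. It suffices to show that its general fibers $Y_a$, which have dimension at most $2$, are birational. If $(Y,\Delta_Y)$ is klt, this is Lemma \ref{lem:klt}.

Otherwise $\lfloor\Delta_Y\rfloor$ dominates $\Alb_X$, so $Y_a$ is uniruled. If the general $Y_a$ is rational, we are done. If not, $Y_a$ is birational to $C_a\times\bP^1$ for a curve $C_a$ of positive genus. By Theorem \ref{thm:BFPT} applied to $Y_a$, the curve $C_a$ is elliptic and is dominated by the source of $Y_a$. This source is therefore an elliptic curve, and it is independent of $a$ by Corollary \ref{cor:source}. So the general $C_a$ lie in one isogeny class. The rational function $a\mapsto j(C_a)$ thus takes only countably many values, and is constant.
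\end{proof}

\section{Examples}

We now construct the examples needed for Theorem \ref{thmD}. As in \cite[\S4]{BFPT24}, one boundary component stays constant while the rest of the fiber moves. Fix an abelian variety $A$ of dimension $q\geq1$ and a very ample line bundle $L$ on it. Let $\RR$ be the klt log Calabi--Yau pair consisting of $\bP^1$ and four fixed points with coefficient $\frac12$.

\begin{example}\label{ex:line}
Let $W\to A$ be the $\bP^1$-bundle obtained by adding a section $D_\infty$ at infinity to the total space of $L$. Let $D_0$ be the zero section and $x$ the fiber coordinate. For $m\geq1$ and general $s_1,\dots,s_5\in H^0(A,L^m)$, put
\[g=\prod_{i=1}^5(x^m-s_i),\qquad\Delta_W=D_\infty+\tfrac1{5m}\{g=0\}.\]
The pair $(W,\Delta_W)$ is log smooth by Bertini's theorem. It is log Calabi--Yau because $\Delta_W\sim_\bQ D_\infty+D_0\sim-K_W$. Its minimal lc center is $D_\infty$.

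Take $m=1$. We claim that, for all $d,k\geq0$, the fibration $(W,\Delta_W)\times\RR^d\times\PP^k\to A$ is not generically crepant birationally isotrivial. For a log Calabi--Yau pair with volume form $\omega$, adjoin to its function field an $\ell$-th root of $\omega/\omega_1^{\otimes\ell}$, where $\omega_1$ is any non-zero rational top form. The resulting field is a crepant birational invariant. For the general fiber over $a$, it is the function field of $C_a\times Y$. Here $C_a$ is the genus $6$ curve $y^5=g(x,a)$, and $Y$ is a fixed variety dominated by a product of elliptic and rational curves.

Every rational map from $Y$ to a curve of genus $6$ is constant. So if the fibers over $a$ and $b$ are crepant birational, then $C_a$ dominates $C_b$, and hence $C_a\cong C_b$. As $\Aut(C_a)$ is finite, $C_a$ determines the five branch points up to projective equivalence and finitely many choices. But the cross-ratio of $s_1,\dots,s_4$ is not constant on $A$. This proves the claim.
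\end{example}

For birational isotriviality we need fibers that remain distinct after multiplication by rational varieties. We use two results of Nicaise and Shinder \cite[\S\S3--4]{NS19}.
\begin{enumerate}[(S1)]
\item For two smooth proper families over the same base, the locus where the geometric fibers are stably birational is a countable union of closed subsets.
\item There is a map $\Vol$ from stable birational types over the field of Puiseux series to the free abelian group on stable birational types over $\bC$. It sends the generic fiber of a strictly semistable proper model to the alternating sum of the strata of the special fiber.
\end{enumerate}
The first step of the next proof follows the method of \cite{Shi19}.

\begin{lemma}\label{lem:solids}
There is a smooth plane quartic $f(x_1,x_2,x_3)=0$ with the following property. For a very general pair $\Phi,\Phi'$ of quartic forms in $x_0,\dots,x_3$ that restrict to $f$ on $x_0=0$, the double solids $y^2=\Phi$ and $y^2=\Phi'$ are not stably birational.
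\end{lemma}

\begin{proof}
Suppose that all smooth quartic double solids were stably birational to one of them, say $V$. Take a general pencil of quartics through a Kummer surface. The double solid over the Kummer surface has $16$ nodes and is rational \cite[Theorem 1.3]{CPS19}. After a base change of degree $2$, blowing up the nodes gives a strictly semistable model. Its special fiber consists of a rational threefold and $16$ disjoint quadric threefolds, each meeting the former in a quadric surface. By (S1) and (S2), $[V]=(1+16-16)[\mathrm{pt}]$. This contradicts the stable irrationality of the very general quartic double solid \cite{Voi15}.

By (S1), a very general pair of quartic forms therefore gives double solids that are not stably birational. Pass from one form to the other by changing one coefficient at a time. All intermediate forms are general, so they define smooth surfaces with smooth coordinate sections. Two consecutive forms must give double solids that are not stably birational. They differ by a monomial, which after renaming the variables is divisible by $x_0$. Let $f$ be their common restriction to $x_0=0$, and apply (S1) once more.
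\end{proof}

\begin{example}\label{ex:solid}
Let $\Pi$ be the $\bP^3$-bundle of rank one quotients of $L\oplus\cO_A^{\oplus3}$. It has coordinates $x_0\in H^0(\cO_\Pi(1)\otimes L^{-1})$ and $x_1,x_2,x_3\in H^0(\cO_\Pi(1))$. With $f$ as in Lemma \ref{lem:solids}, let $\pi\colon W\to\Pi$ be the double cover
\[y^2=f+\sum_{i=1}^4x_0^ig_i,\]
where the $g_i\in H^0(A,L^i)\otimes\bC[x_1,x_2,x_3]_{4-i}$ are very general. The divisor $D=\{x_0=0\}\subseteq W$ is the product of $A$ and the del Pezzo surface $y^2=f$. The variety $W$ is smooth, along $D$ because $f$ is smooth, and elsewhere by Bertini's theorem. We have $K_W+D\sim\pi^*\cO_\Pi(-1)$.

As $L$ is very ample, the fibers over two fixed points of $A$ form a very general pair as in Lemma \ref{lem:solids}. By (S1), the fibers of $W\to A$ are not all stably birational over any dense open subset.

We define three boundaries $D+\Theta_j$, using linear forms in $x_1,x_2,x_3$.
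\begin{itemize}
\item Let $\Theta_2=\frac12\{\lambda\lambda'=0\}$ with $\lambda,\lambda'$ general. The pair is log smooth, with minimal lc center $D$.
\item Let $\Theta_1=\{\lambda=0\}$ with $\lambda$ general. The pair is log smooth, with minimal lc center $D\cap\Theta_1$.
\item Let $\Theta_0=\{\lambda=0\}$, where $\lambda$ defines a general tangent line of $f=0$. The pair is log smooth away from $D$. The divisor $\Theta_0|_D$ is the product of $A$ and a curve with one node $p$, so the pair is lc by inversion of adjunction \cite{Kaw07}. Give weight $2$ to $x_0$ and weight $1$ to two local coordinates of the del Pezzo surface at $p$. This valuation has log discrepancy $4-2-2=0$. So $\{p\}\times A$ is an lc center, and it is minimal by Theorem \ref{thm:BFPT}.
\end{itemize}
Thus $(W,D+\Theta_j)$ is a log Calabi--Yau pair with a minimal lc center of dimension $q+j$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thmD}]
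The conditions are sufficient by Theorem \ref{thmA} and Proposition \ref{prop:small}. For necessity, put $d=z-q$. The varieties below are smooth and have rationally connected general fibers over $A$, so their Albanese variety is $A$.

If $r<n-z$, take $(W,\Delta_W)\times\RR^d\times\PP^{n-z-1}$, with $(W,\Delta_W)$ as in Example \ref{ex:line} for $m=1$. A torus of dimension $r$ acts on the last factor, so this pair has type $(n,q,z,r)$. This proves (1).

If moreover $r\leq n-q-3$, put $j=\min\{d,2\}$ and $k=n-q-3-(d-j)$. Then $k=\min\{n-q-3,\,n-z-1\}\geq r$. With the notation of Example \ref{ex:solid}, the pair
\[(W,D+\Theta_j)\times\RR^{d-j}\times\PP^k\]
has type $(n,q,z,r)$. Its general Albanese fibers are stably birational to those of $W$, so they are not all birational to one another. This proves (2).
\end{proof}

\begin{remark}
The examples also show that the additional hypotheses in Theorem \ref{thmA}(b) and Theorem \ref{thmC} are needed.
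\begin{enumerate}[(1)]
\item The constant must depend on $I$. In Example \ref{ex:line}, the group $\mu_m$ scales $x$ and fixes $D_\infty$. An isomorphism between two general fibers preserves $\infty$ and the barycenter $0$ of the other marked points, so it is a scaling. As $s_1/s_2$ is not constant, conclusion (3) fails for every $m$.
\item The groups must fix $Z$. Multiply $(W,D+\Theta_2)$ by an elliptic curve with a translation of order $m$ or, for Theorem \ref{thmC}, by $\bP^1$ with empty boundary.
\item In (b), dlt cannot be weakened to lc. Let $E$ be an elliptic curve. Multiply $(W,D+\Theta_2)$ by the projective cone over $E$ with respect to an $E[m]$-linearized ample line bundle, with the section at infinity as boundary. The group $E[m]\times\mu_m\cong(\bZ/m)^3$ fixes the minimal lc center $D\times\{\text{vertex}\}$, which has codimension $3$. The general Albanese fibers are birational to $W_a\times\bP^1\times E$. A birational map between two of them respects the projections to $E$, so it makes the corresponding double solids stably birational.
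\end{enumerate}
\end{remark}

\end{document}
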